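\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\title{Ehrhart positivity of smooth polytopes with few facets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Tang, Tao, and Zhang showed that the least number of facets of a smooth lattice $d$-polytope with a negative Ehrhart coefficient is $d+3$ for $d=3,4$ and $d+2$ for $d\ge5$. We give a short, self-contained proof. An extremal choice of vertex yields the normal form of smooth polytopes with at most $d+2$ facets, so no classification theorem is assumed. Positivity for $d\le4$ then follows from one induction, and the counterexamples are verified without expanding their Ehrhart polynomials.
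\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a \emph{lattice $d$-polytope}, that is, a $d$-dimensional polytope with vertices in $\Z^d$. By a theorem of Ehrhart \cite{Ehrhart,BR}, there are rational numbers $e_0(P),\ldots,e_d(P)$ such that
\[
 L_P(t)=|tP\cap\Z^d|=\sum_{j=0}^{d}e_j(P)t^j
\]
for all integers $t\ge0$. One calls $L_P$ the \emph{Ehrhart polynomial} of $P$, and calls $P$ \emph{Ehrhart positive} if all $d+1$ coefficients are strictly positive; see \cite{Liu} for a survey. The polytope $P$ is \emph{smooth} if, at each vertex, the primitive directions of the incident edges form a basis of $\Z^d$.

Castillo, Liu, Nill, and Paffenholz \cite{CLNP} found smooth polytopes with negative Ehrhart coefficients in all dimensions $d\ge3$. Let $m_d$ be the least number of facets of a smooth $d$-polytope with a negative Ehrhart coefficient, with $m_d=+\infty$ if there is no such polytope. Liu, Tang, Tao, and Zhang determined these numbers.

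\begin{theorem}[{\cite[Theorem~1.3]{LTTZ}}]\label{thm:main}
We have
\[
 m_d=\begin{cases}
 +\infty,&d=1,2,\\
 d+3,&d=3,4,\\
 d+2,&d\ge5.
 \end{cases}
\]
Moreover, a smooth $d$-polytope is Ehrhart positive if it has $d+1$ facets, or if it has $d+2$ facets and $d\le4$. For each $d\ge5$, some smooth $d$-polytope with exactly $d+2$ facets has a negative Ehrhart coefficient.
\end{theorem}

We simplify the proof in \cite{LTTZ}, the only earlier one we know, at each of its three steps.

First, that proof quotes Kleinschmidt's classification for $d+2$ facets \cite{Kleinschmidt}, in the form given in \cite[\S4.1]{HNS}, and treats simplices by a separate divisibility argument. We read off both normal forms at a vertex where the sum of the lattice distances to the facets is smallest.

Second, positivity for $d+2$ facets is proved there in three cases. Two use moments of weak compositions. The remaining one uses the fact that the power sums of exponent at most three have nonnegative coefficients. We show that, after passing to partial sums of suitably ordered coordinates, this fact alone settles all cases at once.

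Third, the upper bounds are obtained there from two families of polytopes, with explicit Ehrhart polynomials for $d=3,4$ and the Bernoulli formula for power sums for $d\ge5$. We take from \cite{LTTZ} both families and the idea of extracting the highest power of their parameter, but we treat the families together. For $d=3,4$ it is then enough to observe that a nonzero polynomial vanishing at $1$ has a negative coefficient. The only explicit Ehrhart-type calculation left in the proof is the list \eqref{eq:powers} of five classical power sums.

Section~\ref{sec:prelim} contains the normal form and the facts on power sums. Section~\ref{sec:positive} proves the positivity statements. Section~\ref{sec:negative} gives the counterexamples and deduces Theorem~\ref{thm:main}. The independent result of \cite{LTTZ} on higher integrality is not considered here.

\section{Preliminaries}\label{sec:prelim}

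Two lattice polytopes are \emph{equivalent} if an affine automorphism of $\Z^d$ carries one to the other. Smoothness, the number of facets, and the Ehrhart polynomial depend only on the equivalence class. We write $|x|$ for the sum of the coordinates of a vector $x$, and put $\Delta_p=\{x\in\R^p_{\ge0}:|x|\le1\}$. For an integer $N\ge0$, the simplex $N\Delta_p$ has $\binom{N+p}{p}$ lattice points.

For a facet $F$ of a lattice polytope $P$, let $f_F$ be the affine function with primitive integer linear part that vanishes on $F$ and is nonnegative on $P$. Its constant term is an integer, since $F$ contains a lattice point. A cone is generated by a lattice basis exactly when its dual cone is. Hence \emph{$P$ is smooth if and only if each vertex lies on exactly $d$ facets and the linear parts of the corresponding $f_F$ have determinant $\pm1$}. We use smoothness only in this form.

\subsection{Smooth polytopes with at most \texorpdfstring{$d+2$}{d+2} facets}

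Part (i) of the next theorem is well known, and part (ii) is the polytope version of Kleinschmidt's theorem \cite{Kleinschmidt,HNS}.

\begin{theorem}\label{thm:normal}
Let $P$ be a smooth $d$-polytope.
\begin{enumerate}
\item If $P$ has $d+1$ facets, it is equivalent to $a\Delta_d$ for some integer $a\ge1$.
\item If $P$ has $d+2$ facets, it is equivalent to
\begin{equation}\label{eq:normal}
 \bigl\{(x,y)\in\R^p_{\ge0}\times\R^q_{\ge0}:\ |y|\le b,\ \ |x|\le a+c_1y_1+\cdots+c_qy_q\bigr\}
\end{equation}
for some integers $p,q,a,b\ge1$ and $c_1,\ldots,c_q\ge0$ with $p+q=d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a vertex at which the affine function $\sigma=\sum_F f_F$ attains its minimum on $P$, and take the $d$ functions $f_F$ vanishing there as lattice coordinates. The vertex becomes the origin, and $P$ is cut out of $\R^d_{\ge0}$ by one further facet inequality $f\ge0$, or by two, $f\ge0$ and $g\ge0$. The values $a=f(0)$ and $b=g(0)$ are positive integers.

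Each coordinate axis contains an edge of $P$ starting at the origin. The other endpoint of this edge lies on $d-1$ coordinate hyperplanes, hence on exactly one further facet, say $f=0$. By smoothness at that endpoint, the coefficient of this coordinate in $f$ is $\pm1$. It is $-1$, because $f$ decreases along the edge. If there is only one further facet, this gives $P=a\Delta_d$.

If there are two, denote by $x_1,\ldots,x_p$ the coordinates whose edges end on $f=0$, and by $y_1,\ldots,y_q$ those whose edges end on $g=0$. Then
\[
 f=a-|x|+\sum_j c_jy_j,\qquad g=b-|y|+\sum_i c_i'x_i
\]
with integers $c_j,c_i'$, and therefore
\[
 \sigma=|x|+|y|+f+g=a+b+\sum_i c_i'x_i+\sum_j c_jy_j.
\]
Since $\sigma$ does not decrease along any edge leaving the origin, all $c_i'$ and $c_j$ are nonnegative. In particular $p,q\ge1$, for otherwise $f$ or $g$ would have no zero on $P$. If $c_i'\ge1$ and $c_j\ge1$ for some $i$ and $j$, then $P$ contains the whole ray on which $x_i=y_j\ge0$ and the other coordinates vanish. As $P$ is bounded, either all $c_i'$ or all $c_j$ are zero. By symmetry we may assume the former, which gives \eqref{eq:normal}.
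\end{proof}

\subsection{Signs in power sums}

For $m\ge0$, the sum $S_m(t)=\sum_{j=0}^{t}j^m$, where $0^0=1$, is a polynomial in $t$ of degree $m+1$. The first five are
\begin{equation}\label{eq:powers}
\begin{gathered}
 S_0=t+1,\qquad S_1=\frac{t^2+t}{2},\qquad S_2=\frac{2t^3+3t^2+t}{6},\\
 S_3=\frac{t^4+2t^3+t^2}{4},\qquad S_4=\frac{6t^5+15t^4+10t^3-t}{30}.
\end{gathered}
\end{equation}
The following classical fact accounts for the change between dimensions four and five in Theorem~\ref{thm:main}. We write $[t^k]$ for the coefficient of $t^k$.

\begin{lemma}\label{lem:powers}
For $m\le3$, all coefficients of $S_m$ are nonnegative. For $m\ge4$, we have $[t^{m-3}]S_m<0$.
\end{lemma}

\begin{proof}
For $m\le4$, see \eqref{eq:powers}. Let $m\ge5$. Differentiating $S_m(t)-S_m(t-1)=t^m$ shows that the polynomial $S_m'-mS_{m-1}$ has period one, so it is constant. Thus $(m-3)\,[t^{m-3}]S_m=m\,[t^{m-4}]S_{m-1}$, which is negative by induction.
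\end{proof}

\section{Positivity with at most \texorpdfstring{$d+2$}{d+2} facets}\label{sec:positive}

We count lattice points one coordinate at a time. The polytopes in the next lemma are special Nakajima polytopes; see \cite{HPPS,Ferroni} for that class. They need not be smooth.

\begin{lemma}\label{lem:tower}
Let $d\le4$. For $1\le i\le d$, let $\ell_i$ be a nonzero linear form in $t,w_1,\ldots,w_{i-1}$ with nonnegative integer coefficients. For integers $t\ge0$, the number of $w\in\Z^d$ satisfying
\[
 0\le w_i\le\ell_i(t,w_1,\ldots,w_{i-1})\qquad(1\le i\le d)
\]
is a polynomial in $t$ with a positive coefficient in each degree $0,1,\ldots,d$.
\end{lemma}

\begin{proof}
The number in question is
\[
 \sum_{w_1=0}^{\ell_1}\ \sum_{w_2=0}^{\ell_2}\cdots\sum_{w_d=0}^{\ell_d}1.
\]
We claim that the $k$ innermost summations produce a polynomial in $t,w_1,\ldots,w_{d-k}$ with nonnegative coefficients, in which the total degrees that occur are exactly $0,1,\ldots,k$. This is clear for $k=0$, and the case $k=d$ is the lemma.

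Assume the claim for some $k<d$, and put $i=d-k$. The next summation replaces each monomial $Mw_i^m$, where $M$ does not involve $w_i$, by $M\,S_m(\ell_i)$. Since $m\le k\le3$, this polynomial has nonnegative coefficients by Lemma~\ref{lem:powers}. Since $\ell_i\ne0$, its degree is one more than that of $Mw_i^m$. No cancellation is possible, so the degrees $1,\ldots,k+1$ all occur, and no higher degree does. Degree zero also occurs, because $S_0(\ell_i)=\ell_i+1$.
\end{proof}

\begin{proposition}\label{prop:positive}
A smooth $d$-polytope $P$ is Ehrhart positive if it has $d+1$ facets, or if it has $d+2$ facets and $d\le4$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:normal}. In the first case, $L_P(t)=\binom{at+d}{d}=\prod_{i=1}^{d}(1+at/i)$ has positive coefficients.

In the second case, take $P$ in the form \eqref{eq:normal}, number the $y_j$ so that $c_1\le\cdots\le c_q$, and put $c_0=0$. The partial sums
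\[
 w_j=y_j+\cdots+y_q\quad(1\le j\le q),\qquad
 w_{q+i}=x_i+\cdots+x_p\quad(1\le i\le p)
\]
are again lattice coordinates. In these coordinates $tP$ is given by
\[
 0\le w_q\le\cdots\le w_1\le bt,\qquad
 0\le w_d\le\cdots\le w_{q+1}\le at+\sum_{j=1}^{q}(c_j-c_{j-1})w_j.
\]
Lemma~\ref{lem:tower} applies with $\ell_1=bt$, with $\ell_{q+1}=at+\sum_j(c_j-c_{j-1})w_j$, and with $\ell_i=w_{i-1}$ for all other $i$.
\end{proof}

\section{A construction with two or three additional facets}\label{sec:negative}

For integers $r\ge1$, $s\in\{0,1\}$, and $c\ge0$, put $d=r+s+1$ and
\[
 P_{r,s,c}=\bigl\{(z,x,y)\in\R\times\R^r\times\R^s:\
 0\le z\le1,\ \ x\in(1+cz)\Delta_r,\ \ y\in(1+c-cz)\Delta_s\bigr\}.
\]
For $s=0$, the coordinate $y$ and the condition on it are omitted. The cases $s=0$ and $s=1$ are the polytopes $Q_{r,c}$ and $R_{r,c}$ of \cite{LTTZ}. A pair of simplices growing in opposite directions over a segment already appears in \cite[Example~1.5]{CLNP}. The smoothness check below follows the pattern of \cite[Proposition~2.3]{Ferroni}.

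\begin{proposition}\label{prop:geometry}
The set $P_{r,s,c}$ is a smooth lattice $d$-polytope with exactly $d+2+s$ facets.
\end{proposition}

\begin{proof}
The set is bounded, and is defined by $d+2+s$ inequalities with distinct boundary hyperplanes. They fall into $2+s$ groups: two inequalities for $z$, then $r+1$ for $x$, and two for $y$ if $s=1$. The slacks within these groups add up to $1$, $1+cz$, and $1+c-cz$, respectively, and these numbers are positive for $0\le z\le1$. So at each point of the polytope, each group contains a strict inequality. At a vertex at least $d$ inequalities are tight, so each group contains exactly one strict inequality.

Conversely, omit any one inequality from each group and make the other $d$ tight. This says that $z\in\{0,1\}$ and that $x$ and $y$ are specified vertices of their simplices, so it determines a lattice vertex of $P_{r,s,c}$. The matrix of these $d$ equations is block triangular with respect to $z,x,y$. Up to signs, a diagonal block of size $k$ consists of $k$ of the $k+1$ forms $u_1,\ldots,u_k,\ u_1+\cdots+u_k$. The determinant is therefore $\pm1$. Near the vertex, the polytope coincides with the simplicial $d$-dimensional cone defined by these $d$ inequalities. Hence each of them defines a facet, and the vertex is smooth. Every inequality is tight for some choice, which gives the number of facets.
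\end{proof}

\begin{proposition}\label{prop:negative}
Suppose that $s=1$, or that $s=0$ and $r\ge4$. Then $P_{r,s,c}$ has a negative Ehrhart coefficient for all sufficiently large $c$.
\end{proposition}

\begin{proof}
Counting the lattice points of the $t$-th dilate at each height $z=j$ gives
\[
 L_{P_{r,s,c}}(t)=\sum_{j=0}^{t}\binom{t+cj+r}{r}\binom{t+c(t-j)+s}{s}.
\]
The summand is a polynomial in $c,t,j$, and summation replaces each $j^m$ by $S_m(t)$. Thus we have an identity in $\Q[c,t]$ of the form
\[
 L_{P_{r,s,c}}(t)=\frac{c^{r+s}}{r!}\,G(t)+(\text{terms of lower degree in }c),
 \qquad G(t)=\sum_{j=0}^{t}j^r(t-j)^s.
\]
If $[t^k]G<0$, then $e_k(P_{r,s,c})<0$ for all large $c$. So it suffices to show that $G$ has a negative coefficient. For $s=1$ this holds because $G(1)=0$ and $G(2)=1$. For $s=0$ we have $G=S_r$, and Lemma~\ref{lem:powers} applies.
\end{proof}

For $s=1$, this is the mechanism familiar from Reeve's tetrahedra \cite{Reeve}: the volume, which is one coefficient, outgrows the number of lattice points, which is the sum of all the coefficients.

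\begin{proof}[Proof of Theorem~\ref{thm:main}]
A lattice segment of length $a$ has Ehrhart polynomial $at+1$. By Pick's theorem \cite[Chapter~2]{BR}, a lattice polygon of area $A$ with $B$ boundary lattice points has Ehrhart polynomial $At^2+\frac B2t+1$. Hence $m_1=m_2=+\infty$.

The positivity assertions of the theorem are Proposition~\ref{prop:positive}. Since no $d$-polytope has fewer than $d+1$ facets, they give $m_d\ge d+2$ for all $d$, and $m_d\ge d+3$ for $d=3,4$.

For the reverse inequalities, apply Propositions~\ref{prop:geometry} and~\ref{prop:negative} with $c$ large. For $d\ge3$, the smooth $d$-polytope $P_{d-2,1,c}$ has exactly $d+3$ facets and a negative Ehrhart coefficient. For $d\ge5$, the smooth $d$-polytope $P_{d-1,0,c}$ has exactly $d+2$ facets and a negative Ehrhart coefficient.
\end{proof}

\end{document}
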